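\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Approximate spectral synthesis]{Approximate spectral synthesis in the algebra of absolutely convergent Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed ideals of the algebra $A^+$ of absolutely convergent Taylor series are not determined by their inner factors and the ideals which they generate in the Wiener algebra $A(\Gamma)$. We show that they can nevertheless all be described by zeros: every closed ideal of $A^+$ is a limit, with convergence of the quotient norms, of ideals of finite subsets of the open disc. This proves for $A^+$ a strong form of Nikolski's conjecture on approximate spectral synthesis. In $A(\Gamma)$ the corresponding statement holds exactly for the self-adjoint ideals. We also determine the limits in $A^+$ of ideals of closed subsets of the circle, and we construct such a subset whose ideal is nonzero and has a nontrivial inner factor.
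\end{abstract}
\maketitle

\section{Introduction}

Throughout, $D$ is the open unit disc and $m$ is normalized Lebesgue measure on $\Gamma=\partial D$. The Wiener algebra $A(\Gamma)$ carries the norm $\|f\|=\sum_{n\in\mathbb Z}|\hat f(n)|$. Its elements with no negative frequencies form the algebra $A^+$, and we regard them as functions on $\overline D$. We write $I^+(Z)$ for the ideal of functions in $A^+$ vanishing on $Z\subseteq\overline D$, and $I(E)$ for the ideal of functions in $A(\Gamma)$ vanishing on $E\subseteq\Gamma$.

A nonzero closed ideal $I$ of $A^+$ has a set of common zeros $h(I)\subseteq\overline D$ and a greatest common inner divisor $S_I$, and it generates a closed ideal $I^A$ of $A(\Gamma)$. In the disc algebra the first two invariants determine the ideal, by the Beurling--Rudin theorem \cite{Ru}. In $A^+$ one has to allow for the failure of spectral synthesis in $A(\Gamma)$ \cite{Ma}, and Bennett and Gilbert \cite{BG} proposed the formula $I=I^A\cap S_IH^\infty$. It holds when $h(I)$ is countable \cite{BG,Ka}. Esterle, Strouse and Zouakia \cite{ESZ} obtained it when $h(I)\cap\Gamma$ lies in the triadic Cantor set, but Esterle \cite{Es,ESZ} showed that it is false in general.

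A description of another kind was suggested in 1978 by Nikolski \cite[Conjecture 2]{Ni}, for general Banach spaces of holomorphic functions. For $A^+$, whose dual $\ell^\infty$ is given the $w^*$ topology, it reads as follows.

\begin{conjecture}
For every $w^*$-closed subspace $V$ of $\ell^\infty$ invariant under the backward shift, there are finite-dimensional invariant subspaces $V_n$ such that $V$ is the set of limits of sequences $\varphi_n\in V_n$.
\end{conjecture}

In $H^2$ the analogous statement follows from Beurling's theorem and approximation by finite Blaschke products. Shimorin \cite{Sh} proved it for the Bergman space, where he obtained a stronger form for subspaces of index one. Recent results concern radially weighted Bergman spaces \cite{LLZ} and the Dirichlet space \cite[Corollary 7.6]{CFG}. These are all Hilbert spaces, and we know of no earlier result of this kind for arbitrary closed ideals of $A^+$.

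For closed ideals of $A^+$, or of $A(\Gamma)$, we write $I_n\to I$ if
\[
\dist(g,I_n)\to\dist(g,I)\quad\text{for every $g$ in the algebra.}
\]
Our main result is the following.

\begin{theorem}\label{main}
For every closed ideal $I$ of $A^+$ there are finite sets $Z_n\subset D$ such that $I^+(Z_n)\to I$.
\end{theorem}

Thus $g$ belongs to $I$ if and only if its values on $Z_n$ can be interpolated by functions whose norms tend to zero. The sets $Z_n$ are far from unique, so this is not a classification by invariants, but it involves no restriction on $I$. It implies Conjecture 1 (Theorem \ref{dual}). We also determine what happens when the zeros are confined to the circle.

\begin{theorem}\label{circle}
A nonzero closed ideal $I$ of $A^+$ is a limit of ideals $I^+(E_n)$, with $E_n\subseteq\Gamma$ closed, if and only if $h(I)\subseteq\Gamma$.
\end{theorem}

\begin{theorem}\label{wiener}
A closed ideal of $A(\Gamma)$ is a limit of ideals $I(Z_n)$, with $Z_n\subset\Gamma$ finite, if and only if it is self-adjoint, that is, stable under complex conjugation.
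\end{theorem}

Theorem \ref{circle} says that boundary zeros can imitate a singular inner factor. In \S5 we deduce that they can even force one: there is a closed set $E\subset\Gamma$ such that $I^+(E)\ne\{0\}$ and $S_{I^+(E)}$ is not constant.

The proof of Theorem \ref{main} has three steps. A functional orthogonal to $I$ is replaced by a function on $\Gamma$ which is almost annihilated by dilates of given elements of $I$. A Riesz product then moves this function onto a set where small perturbations of those elements are as small as we please. Finally we pass to a finite set whose interpolation constant was fixed in advance.

\section{Dilations and Riesz products}

For a measure $\mu$ on $\overline D$, let $\|\mu\|_M$ be its total variation and put $\mu[k]=\int z^k\,d\mu$. Its norm as a functional on $A^+$ is $\|\mu\|_+=\sup_{k\ge0}|\mu[k]|$. If $\mu$ is carried by $\Gamma$, its norm on $A(\Gamma)$ is $\|\mu\|_{PM}=\sup_{k\in\mathbb Z}|\mu[k]|$, and $\|f\mu\|_{PM}\le\|f\|\,\|\mu\|_{PM}$. A bounded Borel function $\psi$ on $\Gamma$ is identified with $\psi\,dm$ and is called a \emph{density}. For $0<\rho<1$, $f\in A^+$ and $\varphi\in(A^+)^*=\ell^\infty$, put $f_\rho(z)=f(\rho z)$ and $\varphi_\rho(f)=\varphi(f_\rho)$.

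Call a closed ideal $I$ of $A^+$ \emph{approximable} by a family $\mathcal F$ of closed ideals if the following holds. For all $f_1,\dots,f_l\in I$, all $\varphi_1,\dots,\varphi_l$ in the unit ball of $I^\perp$ and all $\eps\in(0,1)$, there are $\rho\in(1-\eps,1)$ and $I'\in\mathcal F$ with
\[
\dist(f_i,I')\le5\eps,\qquad \dist((\varphi_j)_\rho,I'^\perp)\le5\eps\qquad(1\le i,j\le l).
\]

\begin{lemma}\label{crit}
If $I$ is approximable by $\mathcal F$, there are $I_n\in\mathcal F$ such that $I_n\to I$ and $\dist(\varphi,I_n^\perp)\to0$ for every $\varphi\in I^\perp\cap c_0$.
\end{lemma}

\begin{proof}
Take dense sequences $(f_i)$ in $I$ and $(g_i)$ in $A^+$. Take a sequence in the unit ball of $I^\perp$ which contains a dense subset of the unit ball of $I^\perp\cap c_0$ and, for each $i$, a functional $\varphi$ with $\varphi(g_i)=\dist(g_i,I)$. The first $n$ of these functionals, the functions $f_1,\dots,f_n$ and $\eps=1/(n+1)$ give $\rho_n$ and $I_n$.

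We have $\dist(f,I_n)\to0$ for $f\in I$, so $\limsup\dist(g,I_n)\le\dist(g,I)$ for all $g$. For each $\varphi$ in our sequence there are $\varphi^{(n)}\in I_n^\perp$ with $\|\varphi^{(n)}-\varphi_{\rho_n}\|\to0$. Then $\limsup\|\varphi^{(n)}\|\le1$, and $\varphi^{(n)}\to\varphi$ in the $w^*$ topology, and in norm if $\varphi\in c_0$. Hence $\liminf\dist(g_i,I_n)\ge\dist(g_i,I)$ for all $i$, and the lemma follows by density.
\end{proof}

The next lemma uses the Carleman transform, a standard tool in this subject \cite{At,BG,Do}. The point is that the two halves of the transform, and the function $f$, are all dilated by the same amount. The density $\psi$ may be very large.

\begin{lemma}\label{dil}
Let $I\neq\{0\}$ be a closed ideal of $A^+$, and let $\rho\in(0,1)$ be such that $h(I)$ does not meet $\rho\Gamma$. There is a polynomial $q$ with all its zeros in $D$, equal to $1$ if $h(I)\subseteq\Gamma$, with the following properties.
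\begin{enumerate}
\item[(i)] $f_\rho\in qA^+$ for every $f\in I$.
\item[(ii)] If $\varphi\in I^\perp$ and $\|\varphi\|\le1$, then $\varphi_\rho=\psi+\theta$ on $A^+$, where $\theta\in(qA^+)^\perp$ and $\psi$ is a density such that
\[
\|f_\rho\psi\|_{PM}\le\|f-f_{\rho^2}\|\qquad(f\in I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the monic polynomial whose zeros are the points $a/\rho$, where $a$ runs through the common zeros of $I$ in $\rho D$, counted with multiplicity. For $f\in I$ the function $f_\rho/q$ is holomorphic near $\overline D$, which gives (i).

Put $c_k=\varphi(z^k)$. For $f=\sum a_nz^n\in A^+$ and $\lambda\in D$, the function $T_\lambda f=(f-f(\lambda))/(z-\lambda)$ belongs to $A^+$, and
\[
\varphi(T_\lambda f)=\sum_{n>k\ge0}a_nc_k\lambda^{n-k-1}.
\]
If $f,g\in I$, then $g(\lambda)T_\lambda f-f(\lambda)T_\lambda g=gT_\lambda f-fT_\lambda g\in I$. So there is a single meromorphic function $\Phi$ on $D$ with $f(\lambda)\Phi(\lambda)=\varphi(T_\lambda f)$ for all $f\in I$.

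Let $u(z)=\rho z\Phi(\rho z)$. The function $qu$ is holomorphic near $\overline D$ and vanishes at $0$, so the functional $\theta(g)=\int_\Gamma gu\,dm$ annihilates $qA^+$. On $\Gamma$ set
\[
\psi(z)=\sum_{k\ge0}c_k\rho^kz^{-k}-u(z).
\]
Then $\varphi_\rho=\psi+\theta$. We claim that, for $f\in I$ and $s\in\mathbb Z$,
\[
\widehat{f_\rho\psi}(s)=\sum_{n,k\ge0,\ n-k=s}a_nc_k\bigl(\rho^{n+k}-\rho^{|s|}\bigr).
\]
Indeed, $f_\rho u=\sum_{n>k}a_nc_k(\rho z)^{n-k}$, which gives the formula for $s>0$. For $s\le0$, the terms containing $\rho^{|s|}$ add up to $-\rho^{|s|}\varphi(z^{|s|}f)=0$. Since $n+k=|s|+2\min(n,k)$, the modulus of the sum is at most $\sum|a_n|(1-\rho^{2n})=\|f-f_{\rho^2}\|$.
\end{proof}

We next use the concentration of a Riesz product near a level set of an average of characters. This device is known from constructions of Helson sets of multiplicity; see Kaufman \cite{Kf}, and Lev and Olevskii \cite{LO}. Here the coefficients of the product are functions. For multi-indices $\alpha,\beta$ we write $v^\alpha\bar v^\beta=\prod_iv_i^{\alpha_i}\bar v_i^{\beta_i}$.

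\begin{lemma}\label{riesz}
Let $v_1,\dots,v_l\in C(\Gamma)$, and let $\psi_1,\dots,\psi_l$ be densities vanishing off $\{\max_i|v_i|\le1/2\}$. Suppose that $\|v^\alpha\bar v^\beta\psi_j\|_{PM}\le\gamma$ whenever $\alpha\ne0$. Given $\eta>0$ and $N_0\in\mathbb N$, there are polynomials $X_i\in z^{N_0}A^+$ of norm $1$, and densities $\mu_j$ vanishing off $\{\psi_j\ne0\}\cap\{\max_i|v_i-X_i|\le\eta\}$, such that
\[
\|\mu_j\|_M\le\|\psi_j\|_M+\eta,\qquad\|\mu_j-\psi_j\|_+\le\gamma+\eta .
\]
If the $v_i$ are real, then also $\|\mu_j-\psi_j\|_{PM}\le\gamma+\eta$.
\end{lemma}

\begin{proof}
Fix an integer $d>2l\eta^{-3}\max_j\|\psi_j\|_M$. For $N\ge N_0$, list the integers $3^sN$, $0\le s<ld$, as $N_{ia}$ with $1\le i\le l$ and $1\le a\le d$. Put
\[
X_i=\frac1d\sum_az^{N_{ia}},\qquad R=\prod_{i,a}\bigl(1+v_iz^{-N_{ia}}+\bar v_iz^{N_{ia}}\bigr).
\]
Let $F=\{\max_i|v_i-X_i|\le\eta\}$ and $\mu_j=1_FR\psi_j$. Note that $R\ge0$ where $\psi_j\ne0$.

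The $N_{ia}$ satisfy no nontrivial linear relation with coefficients in $\{0,\pm1,\pm2\}$. By the Riemann--Lebesgue lemma, the limits below may therefore be computed by treating the $z^{N_{ia}}$ as independent variables $\zeta_{ia}\in\Gamma$. Under the probability density $1+v\bar\zeta+\bar v\zeta$, the variable $\zeta$ has mean $v$ and variance at most $1$. Hence
\[
\lim_{N\to\infty}\int R|\psi_j|\,dm=\|\psi_j\|_M,\qquad
\lim_{N\to\infty}\int|v_i-X_i|^2R|\psi_j|\,dm\le\frac{\|\psi_j\|_M}d .
\]
For large $N$ this gives the bound on $\|\mu_j\|_M$ and, by Chebyshev's inequality, $\|\mu_j-R\psi_j\|_M\le\eta/2$.

For $\omega\in\{0,\pm1\}^{ld}$ put $N_\omega=\sum\omega_{ia}N_{ia}$. Let $\alpha_i(\omega)$ and $\beta_i(\omega)$ count the indices $a$ with $\omega_{ia}=1$ and $\omega_{ia}=-1$ respectively. Expanding $R$ gives
\[
(R\psi_j-\psi_j)[k]=\sum_{\omega\ne0}\bigl(v^{\alpha(\omega)}\bar v^{\beta(\omega)}\psi_j\bigr)[k-N_\omega].
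\]
The $N_\omega$ in this sum are distinct nonzero multiples of $N$, so at most one term has $|k-N_\omega|<N/2$. The sum of the other terms tends to $0$ as $N\to\infty$, uniformly in $k$. If $k\ge0$, the exceptional term has $N_\omega>0$. Then $\alpha(\omega)\ne0$, and its modulus is at most $\gamma$. If the $v_i$ are real, this bound holds for every term.
\end{proof}

In the following proposition, what matters is that $L$ does not depend on $\eta$.

\begin{proposition}\label{stab}
Let $f_1,\dots,f_l\in A(\Gamma)$ and $\eps\in(0,1)$. There is $\delta\in(0,\eps)$ with the following property. Suppose that functions $\tilde f_i\in A(\Gamma)$ and densities $\psi_j$ satisfy
\[
\|\tilde f_i-f_i\|\le\delta,\qquad\|\tilde f_i\psi_j\|_{PM}\le\delta\qquad(1\le i,j\le l),
\]
and put $L=1+\max_j\|\psi_j\|_M$. Then for all $\eta>0$ and $N_0\in\mathbb N$ there are $P_i\in z^{N_0}A^+$, and densities $\mu_j$ vanishing off $\{\max_i|\tilde f_i-P_i|\le\eta\}$, such that
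\[
\|P_i\|\le\eps,\qquad\|\mu_j\|_M<L,\qquad\|\mu_j-\psi_j\|_+\le\eps .
\]
If the $\tilde f_i$ are real, then also $\|\mu_j-\psi_j\|_{PM}\le\eps$.
\end{proposition}

\begin{proof}
Choose smooth functions $\chi_0,\chi,\chi_1\colon\Gamma\to[0,1]$ such that $\chi_0=1$ at the common zeros of the $f_i$, $\chi=1$ on $\supp\chi_0$, $\chi_1=1$ on $\supp\chi$, and $\max_i|f_i|\le\eps/4$ on $\supp\chi_1$. Below, $\delta$ is sufficiently small, and $C$ depends only on $\eps$, the $f_i$ and these three functions.

By Wiener's lemma, $\chi_0+\sum|f_i|^2$ is invertible in $A(\Gamma)$. Hence the functions $G=\chi_0+\sum|\tilde f_i|^2$ have uniformly bounded inverses. Since
\[
(1-\chi)\psi_j=(1-\chi)G^{-1}\sum_i\overline{\tilde f_i}\,(\tilde f_i\psi_j),
\]
we get $\|(1-\chi)\psi_j\|_{PM}\le C\delta$.

Put $v_i=\chi_1\tilde f_i/\eps$, so that $|v_i|\le1/2$. The spectral radius of $\chi_1f_i/\eps$ is at most $1/4$, so one of its powers has norm less than $1$. For small $\delta$ the same power of $v_i$ has norm less than $1$. All powers of $v_i$ and $\bar v_i$ are therefore uniformly bounded in $A(\Gamma)$. As $v_i\chi\psi_j=\eps^{-1}\chi\tilde f_i\psi_j$, we obtain $\|v^\alpha\bar v^\beta\chi\psi_j\|_{PM}\le C\delta$ for $\alpha\ne0$.

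Take $\delta$ with $2C\delta\le\eps/2$. Apply Lemma \ref{riesz} to the densities $\chi\psi_j$, with $\min(\eta,\eps/2)$ in place of $\eta$, and put $P_i=\eps X_i$. On $\supp\chi$ we have $\tilde f_i-P_i=\eps(v_i-X_i)$, and all the assertions follow.
\end{proof}

\section{When the zeros lie in the disc}

It remains to pass from densities to finite sets. We average measures whose errors occupy disjoint ranges of frequencies, as is often done in the theory of sets of uniqueness; see \cite{KL}.

\begin{lemma}\label{disc}
Given $L,\eps>0$, there is $K=K(L,\eps)$ with the following property. Let $\mu_1,\dots,\mu_l$ be densities with $\|\mu_j\|_M\le L$ which vanish off a closed set $F\subseteq\Gamma$, and let $W\supseteq F$ be open in $\overline D$. Then there are a finite set $Z\subset W\cap D$ with $\sum_{a\in Z}(1-|a|)\le\eps$, and measures $\nu_j$ on $Z$, such that:
\begin{enumerate}
\item[(i)] $\|\nu_j-\mu_j\|_+\le\eps$;
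\item[(ii)] every $b\colon Z\to\mathbb C$ extends to some $Q\in A^+$ with $\|Q\|\le K\max|b|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $n\ge3L/\eps$ and put $K=2^{n+1}$. We construct integers $0=k_0<\dots<k_n$, disjoint finite sets $Z_1,\dots,Z_n\subset W\cap D$, and measures $\nu_{j,s}$ on $Z_s$ with $\|\nu_{j,s}\|_M\le L$, such that:
\begin{enumerate}
\item[(a)] $|\nu_{j,s}[k]-\mu_j[k]|\le L/n$ if $0\le k\le k_{s-1}$ or $k\ge k_s$;
\item[(b)] if $b\colon Z_s\to\overline D$, there is a polynomial $Q$ with $\|Q\|\le1$, $|Q-b|\le1/K$ on $Z_s$, and $|Q|\le1/K$ on $Z_1\cup\dots\cup Z_{s-1}$.
\end{enumerate}

At step $s$, split $F$ into finitely many Borel pieces of small diameter. Near each piece choose a point $t\in W\cap\Gamma$, in such a way that the set $T$ of chosen points is multiplicatively independent. Put $Z_s=rT$, and let $\nu_{j,s}$ give to $rt$ the $\mu_j$-mass of the corresponding piece. If the pieces are small enough, then (a) holds for $k\le k_{s-1}$ and all $r<1$ close to $1$.

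Choose $k'$ so that $|z^{k'}|\le1/K$ on the previous sets. By Kronecker's theorem there are finitely many exponents $k\ge k'$ such that every unimodular function on $T$ is within $1/(2K)$ of one of the corresponding functions $t^k$. Take $r$ so close to $1$ that $1-r^k\le1/(2K)$ for these exponents, that $(1-r)\operatorname{card}T\le\eps/n$, and that $Z_s$ lies in $W$ and misses the previous sets. Every function $T\to\overline D$ is the mean of two unimodular functions, so (b) holds. Finally $\nu_{j,s}[k]$ and $\mu_j[k]$ tend to $0$, which allows us to choose $k_s$.

Let $Z=\bigcup Z_s$ and $\nu_j=n^{-1}\sum_s\nu_{j,s}$. For each $k\ge0$ the bound in (a) holds for all $s$ but at most one. Hence $\|\nu_j-\mu_j\|_+\le3L/n\le\eps$.

Given $b\colon Z\to\overline D$, apply (b) successively, after rescaling, to $b-Q_1-\dots-Q_{s-1}$ on $Z_s$. This gives polynomials $Q_s$ with $\|Q_s\|\le2^{s-1}$. Their sum has norm at most $2^n$, and it differs from $b$ on $Z$ by at most $2^n/K=1/2$. Repeating this with the error and summing the geometric series, we obtain (ii).
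\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{crit}, it suffices to show that $I$ is approximable by the ideals of finite subsets of $D$. For $I=\{0\}$ this holds because $\varphi_\rho\in c_0$ and the evaluations at points of $D$ span a dense subspace of $c_0$. So let $I\ne\{0\}$, and let $f_i$, $\varphi_j$ and $\eps$ be as in the definition of approximability.

Take $\delta$ from Proposition \ref{stab}. Choose $\rho\in(1-\eps,1)$ such that $h(I)$ misses $\rho\Gamma$ and $\|f_i-(f_i)_{\rho^2}\|\le\delta$ for all $i$. Lemma \ref{dil} provides $q$ and decompositions $(\varphi_j)_\rho=\psi_j+\theta_j$. The functions $\tilde f_i=(f_i)_\rho\in qA^+$ and the densities $\psi_j$ satisfy the hypotheses of Proposition \ref{stab}. This fixes $L$, and with it $K=K(L,\eps)$. Put $c=\frac12\min_\Gamma|q|$, and choose $\eta\in(0,\eps)$ so small that
\[
3\eta K\|q\|/c\le\eps .
\]
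The spectral radius of $z$ in $A^+/qA^+$ is less than $1$, so there is $N_0$ with $\dist(z^k,qA^+)\le\eta$ for $k\ge N_0$.

Let $P_i$ and $\mu_j$ be given by Proposition \ref{stab}. Choose $P_i'\in qA^+$ with $\|P_i'-P_i\|\le\eta$, and put $f_i'=\tilde f_i-P_i'\in qA^+$. Then $\|f_i'-f_i\|\le3\eps$, and the $\mu_j$ vanish off $F=\{z\in\Gamma:\max_i|f_i'(z)|\le2\eta\}$. Apply Lemma \ref{disc} with
\[
W=\{z\in\overline D:|q(z)|>c,\ \max_i|f_i'(z)|<3\eta\}
\]
to obtain $Z$ and $\nu_j$. Put
\[
I'=qA^+\cap I^+(Z)=pA^+,\qquad p=q\prod_{a\in Z}(z-a).
\]
There are $Q_i\in A^+$ with $Q_i=f_i'/q$ on $Z$ and $\|Q_i\|\le3\eta K/c$. Since $f_i'-qQ_i\in I'$, we have $\dist(f_i,I')\le4\eps$. Also $\nu_j+\theta_j\in I'^\perp$, and
\[
\|\nu_j+\theta_j-(\varphi_j)_\rho\|=\|\nu_j-\psi_j\|_+\le2\eps .
\]

Finally we remove multiple zeros. Let $p_1$ be a polynomial of the same degree as $p$, close to $p$, whose zeros are simple and lie in $D$. Both $p_1/p$ and $p/p_1$ are close to $1$ in $A(\Gamma)$. So every element of the unit ball of either of the ideals $pA^+$ and $p_1A^+$ is uniformly close to the other ideal. By the Hahn--Banach theorem the same holds for their annihilators. Hence $p_1A^+$ satisfies the required inequalities if $p_1$ is close enough to $p$.
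\end{proof}

When $h(I)\subseteq\Gamma$ we have $q=1$, and the proof gives $\sum_{a\in Z_n}(1-|a|)\to0$. The normalized Blaschke products of the $Z_n$ then tend to $1$, whatever $S_I$ may be. The mechanism is therefore quite different from the one in $H^2$.

\section{When the zeros lie on the circle}

\begin{proof}[Proof of Theorem \ref{circle}]
Suppose that $I^+(E_n)\to I$ and that $a\in h(I)\cap D$. Choose $f\in I$ with a zero of least order at $a$, and $f_n\in I^+(E_n)$ with $f_n\to f$. By Hurwitz's theorem, $f_n$ has a zero $a_n\to a$. The functions $f_n/(z-a_n)\in I^+(E_n)$ converge in norm to $f/(z-a)$. So $f/(z-a)\in I$, a contradiction.

Conversely, let $h(I)\subseteq\Gamma$. We show that $I$ is approximable by the ideals of closed subsets of $\Gamma$. Given $f_i$, $\varphi_j$ and $\eps$, choose $\rho$, $\tilde f_i$, $\psi_j$ and $L$ as in the proof of Theorem \ref{main}. Now $q=1$, so $(\varphi_j)_\rho=\psi_j$ on $A^+$. Put $\eps_s=2^{-s}\eps$ and $\eta_s=\eps_s^2/(2L)$.

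We construct $f_i^{(s)}\in A^+$ and densities $\mu_j^{(s)}$, with $\|\mu_j^{(s)}\|_M<L$, which vanish off
\[
F_s=\{z\in\Gamma:\max_i|f_i^{(s)}(z)|\le\eta_s\}.
\]
Proposition \ref{stab} provides them for $s=1$, with $\|f_i^{(1)}-f_i\|\le2\eps$ and $\|\mu_j^{(1)}-\psi_j\|_+\le\eps$. At step $s$, the functions $v_i=f_i^{(s)}/\eps_s$ are bounded by $\eps_s/(2L)$ on $F_s$. So Lemma \ref{riesz} applies to the $\mu_j^{(s)}$ with $\gamma=\eps_s/2$. With $\eta$ small enough, it gives $f_i^{(s+1)}=f_i^{(s)}-\eps_sX_i$ and densities $\mu_j^{(s+1)}$ as required, and $\|\mu_j^{(s+1)}-\mu_j^{(s)}\|_+\le\eps_s$.

Let $f_i'=\lim_sf_i^{(s)}$, and let $E$ be the set of common zeros of the $f_i'$ on $\Gamma$. Then $\dist(f_i,I^+(E))\le3\eps$. Any weak cluster point $\mu_j$ of the measures $\mu_j^{(s)}$ is carried by $E$ and satisfies $\|\mu_j-\psi_j\|_+\le2\eps$.
\end{proof}

For $A(\Gamma)$ we need a substitute for Lemma \ref{disc}. We combine Herz's discretization \cite{He} with random sampling and two classical facts. A subset of a discrete abelian group which satisfies no nontrivial relation with exponents in $\{0,\pm1,\pm2\}$ has Sidon constant bounded by an absolute constant. By Drury's theorem \cite{Dr}, a union of $B$ such sets has Sidon constant bounded in terms of $B$ alone.

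\begin{lemma}\label{sample}
Given $L$, $l$ and $\eps$, there is $K$ with the following property. Let $\mu_1,\dots,\mu_l$ be densities with $\|\mu_j\|_M\le L$ which vanish off a closed set $F$, and let $W\supseteq F$ be open in $\Gamma$. Then there are a finite set $Z\subset W$ and measures $\nu_j$ on $Z$ such that:
\begin{enumerate}
\item[(i)] $\|\nu_j\|_{PM}\le\|\mu_j\|_{PM}+\eps$, and $|\nu_j[k]-\mu_j[k]|\le2\eps$ for $|k|\le1/\eps$;
\item[(ii)] $\dist(f,I(Z))\le K\max_Z|f|$ for every $f\in A(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that some $\mu_j$ is a nonzero measure. Let $p$ be a large prime and let $\Gamma_p$ be the group of $p$th roots of unity. For a measure $\mu$, define $\mu^{(p)}$ on $\Gamma_p$ by letting $\int g\,d\mu^{(p)}$ be the $\mu$-integral of the piecewise linear interpolant of $g|_{\Gamma_p}$. The interpolant of $z^k$ has nonnegative Fourier coefficients with sum $1$, so $\|\mu^{(p)}\|_{PM}\le\|\mu\|_{PM}$. Also $\mu^{(p)}\to\mu$ weakly as $p\to\infty$.

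Let $\pi_p$ be the probability measure proportional to $\sum_j|\mu_j|^{(p)}$. Its atoms are $O(1/p)$, and it is carried by $W$ for large $p$. We have $\mu_j^{(p)}=u_j\pi_p$ with $|u_j|\le lL$. Fix an integer $B\ge16l^2L^2/\eps^2$, and put $s=\lfloor\frac12\log p\rfloor$ and $n=Bs$. Choose $x_1,\dots,x_n$ independently with law $\pi_p$, and set
\[
Z=\{x_1,\dots,x_n\},\qquad\nu_j=\frac1n\sum_au_j(x_a)\delta_{x_a}.
\]
By Hoeffding's inequality, the probability that $|\nu_j[k]-\mu_j^{(p)}[k]|>\eps$ is at most $4\exp(-n\eps^2/(4l^2L^2))=O(p^{-2})$. Both sequences have period $p$, so (i) holds with probability tending to $1$.

Split the sample into $B$ blocks of length $s$. A given nontrivial relation with exponents in $\{0,\pm1,\pm2\}$ holds in a block with probability $O(1/p)$, and $5^s=o(p)$. With probability tending to $1$, then, no block satisfies such a relation. In that case the Sidon constant of $Z$ in $\Gamma_p$ is at most some $K=K(B)$. This means that $\|\nu\|_M\le K\|\nu\|_{PM}$ for all measures $\nu$ on $Z$, which is (ii) by duality.
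\end{proof}

\begin{proof}[Proof of Theorem \ref{wiener}]
The condition is necessary because $g$ and $\bar g$ are at the same distance from $I(Z)$.

Let $J$ be self-adjoint. Take real functions $f_1,\dots,f_l\in J$, functionals $\varphi_1,\dots,\varphi_l$ in the unit ball of $J^\perp$, and $\eps\in(0,1)$. Put $\psi_j=\sum_{k\in\mathbb Z}\varphi_j(z^k)\rho^{|k|}z^{-k}$. Since $\varphi_j(z^kf_i)=0$,
\[
|(f_i\psi_j)[k]|=\Bigl|\sum_n\hat f_i(n)\varphi_j(z^{n+k})\bigl(\rho^{|n+k|}-\rho^{|k|}\bigr)\Bigr|\le\sum_n|\hat f_i(n)|\bigl(1-\rho^{|n|}\bigr).
\]
Choose $\rho<1$ so close to $1$ that Proposition \ref{stab} applies with $\tilde f_i=f_i$, and that $1-\rho^{1/\eps}\le\eps$. This fixes $L$ and the constant $K$ of Lemma \ref{sample}. Apply the proposition with $\eta=\eps/(2K)$, and then the lemma with $W=\{\max_i|f_i-P_i|<2\eta\}$. We obtain a finite set $Z$ and measures $\nu_j$ on $Z$ with
\[
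\dist(f_i,I(Z))\le2\eps,\qquad\|\nu_j\|_{PM}\le1+2\eps,
\]
and $|\nu_j[k]-\varphi_j(z^k)|\le4\eps$ for $|k|\le1/\eps$. Thus $\nu_j\to\varphi_j$ in the $w^*$ topology as $\eps\to0$. Since $J$ is spanned by its real elements, we conclude as in the proof of Lemma \ref{crit}.
\end{proof}

\section{Applications}

We first deduce Conjecture 1, with control of the norms.

\begin{theorem}\label{dual}
Let $V$ be a $w^*$-closed subspace of $\ell^\infty$ invariant under the backward shift. There are spaces $V_n$, each spanned by finitely many sequences $(a^k)_{k\ge0}$ with $a\in D$, such that $\varphi\in V$ if and only if $\varphi$ is the $w^*$-limit of a sequence $\varphi_n\in V_n$. One can take $\|\varphi_n\|\le\|\varphi\|$, and if $\varphi\in V\cap c_0$ one can have convergence in norm.
\end{theorem}

\begin{proof}
We have $V=I^\perp$ for a closed ideal $I$, which is approximable by ideals of finite subsets of $D$, by \S3. Take $I_n$ from Lemma \ref{crit} and put $V_n=I_n^\perp$. A $w^*$-convergent sequence $\varphi_n\in V_n$ is bounded, so $|\varphi_n(f)|\le C\dist(f,I_n)\to0$ for $f\in I$. Its limit therefore lies in $V$.

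Conversely, restrict the unit balls of $V_n$ and $V$ to the polynomials of degree at most $k$. We obtain compact convex sets with support functions $\dist(\cdot,I_n)$ and $\dist(\cdot,I)$, so the former converge to the latter in the Hausdorff metric. Letting $k$ tend slowly to infinity gives the required sequence. The last assertion follows from Lemma \ref{crit}.
\end{proof}

The second application concerns the closed sets $E\subset\Gamma$ with $I^+(E)\neq\{0\}$, studied by Carleson \cite{Ca} and by Kahane and Katznelson \cite{KK}. In the disc algebra every closed null set is the zero set of an outer function. It is known that the outer factor of a function in $A^+$ may fail to lie in $A^+$ (see \cite[\S2]{ESZ}). We show that there may be no outer function in $I^+(E)$ at all.

\begin{theorem}\label{forced}
There is a closed set $E\subset\Gamma$ with $I^+(E)\ne\{0\}$ such that all elements of $I^+(E)$ are divisible by the same nonconstant singular inner function.
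\end{theorem}

Besides Theorem \ref{circle}, we use the following principle: a function in $A^+$ which is small at a pseudorandom set of vertices of a polygon is small at most of the other vertices. Abakumov, Chalendar and Poltoratski \cite{ACP} used it, with quadratic residues, to show that prescribed zeros in $D$ can force further zeros, whose position depends on the function.

For a positive measure $\sigma$ on $\Gamma$, put $\mathcal H\sigma(z)=\int\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)$ and $S_\sigma=e^{-\mathcal H\sigma}$. Let $A^\infty=A^+\cap C^\infty(\Gamma)$. Call $(g,\sigma)$ a \emph{flat pair} if $\sigma\ne0$ is positive with finite support, and $g\in A^\infty$ vanishes to infinite order on $\supp\sigma$. Then $gS_\sigma\in A^\infty$. One example is $(\omega,\delta_1)$, where $\omega(z)=\exp(1-(1-z)^{-1/2})$.

\begin{lemma}\label{step}
Let $(g,\sigma)$ be a flat pair, let $\eps>0$, and let $\mathcal U$ be a finite set of continuous functions $\Gamma\to[0,1]$. There are a flat pair $(g^*,\sigma^*)$, closed sets $F,U\subseteq\Gamma$ with $m(U)<\eps$, a function $p\in I^+(F)$ and $r\in(1-\eps,1)$ such that:
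\begin{enumerate}
\item[(i)] $\|pg^*S_{\sigma^*}-gS_\sigma\|<\eps$, and $|\int u\,d(\sigma^*-\sigma)|<\eps$ for $u\in\mathcal U$;
\item[(ii)] if $f\in I^+(F)$, $\|f\|\le1$ and $u\in\mathcal U$, then
\[
\int_Uu\log\frac1{|f_r|}\,dm\ge\frac1{8\pi}\int u\,d\sigma-\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: spreading the atoms.} Write $\sigma=\sum\alpha_\zeta\delta_\zeta$. For large $M$, let $J_\zeta\subset J'_\zeta\subset J''_\zeta$ be the closed arcs centred at $\zeta$ with measures $\alpha_\zeta/M-2M^{-2}$, $\alpha_\zeta/M-M^{-2}$ and $\alpha_\zeta/M+M^{-2}$. Let $J,J',J''$ be their unions over $\zeta$. Choose smooth functions $b,w\colon\Gamma\to[0,M]$, each of whose derivatives is bounded by a power of $M$, such that
\begin{gather*}
b=0\text{ on }J,\qquad b=M\text{ off }J',\\
w=M\text{ on }J',\qquad w=0\text{ off }J'',\qquad\int_{J''_\zeta}w\,dm=\alpha_\zeta .
\end{gather*}
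Put $\beta=e^{-\mathcal Hb}$ and $Y=e^{-\mathcal Hw}$, and set
\[
\Psi(\xi)=\omega(\xi)\exp\Bigl(M-M\frac{1+\xi}{1-\xi}\Bigr),\qquad G(z,\xi)=Y(z)\Psi(\beta(z)\xi).
\]
The functions $\beta$, $Y$ and $\Psi$ belong to $A^\infty$, and $\Psi(0)=1$.

We claim that $g(z)G(z,\xi)\to g(z)S_\sigma(z)$ in $C^2(\Gamma^2)$ as $M\to\infty$. In this paragraph, estimates include derivatives up to order two, and $C$ is independent of $M$. On $J'$ we have $Y=O(M^Ce^{-M})$, while $\Psi=O(M^Ce^M)$ on $\overline D$. Off $J'$ we have $\beta=O(M^Ce^{-M})$, and hence $G-Y=O(M^Ce^{-M})$. So $G=O(M^C)$ everywhere. Let $\Delta(z)=\dist(z,\supp\sigma)$. Where $\Delta\le M^{-1/2}$, both $gG$ and $gS_\sigma$ tend to $0$, because $g$ vanishes to infinite order on $\supp\sigma$. Where $\Delta>M^{-1/2}$, the functions $\mathcal Hw$ and $\mathcal H\sigma$ are purely imaginary and differ by $O(M^{-1}\Delta^{-4})$. There $Y-S_\sigma=O(M^{-1}\Delta^{-C})$, so $g(G-S_\sigma)=O(1/M)$. This proves the claim.

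The space $C^2(\Gamma^2)$ embeds continuously in $A(\Gamma^2)$, and the substitution $\xi=z^N$ is a contraction from $A(\Gamma^2)$ to $A(\Gamma)$. We can therefore fix $M$ so that the functions $G_N(z)=g(z)G(z,z^N)\in A^\infty$ satisfy
\[
\|G_N-gS_\sigma\|<\eps/2\qquad(N\ge1),
\]
and so that $|M\int_Ju\,dm-\int u\,d\sigma|<\eps/2$ for $u\in\mathcal U$. From now on, asymptotic notation refers to $N\to\infty$.

Let $\theta=\beta z^N$, and let $T$ be the set of interior points of $J$ at which $\theta=1$. The function $\theta$ is unimodular on $J$ and continues analytically across its interior, where its argument has derivative $N+O(1)$. So $T$ is finite, and consecutive points of $T$ in each $J_\zeta$ are $(2\pi+o(1))/N$ apart. At $x\in T$, the Herglotz measure of $M(1+\theta)/(1-\theta)$ has an atom of mass $a_x=M/|\theta'(x)|=M/(N+O(1))$. Put $\tau=\sum_{x\in T}a_x\delta_x$. Then $\tau\to M1_Jm$ weakly. The function $G_N$ is divisible by $S_\tau$ and vanishes to infinite order on $T$. Hence $G_N=g_NS_\tau$ for a flat pair $(g_N,\tau)$.

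\emph{Step 2: selecting a few atoms.} Fix $\kappa\in(0,1/2)$ with $\kappa\|\sigma\|_M<\eps/4$. Form $\Lambda\subseteq T$ by keeping each point independently with probability $\kappa$, and let $\lambda=\tau|_\Lambda$. By Hoeffding's inequality, each of the inequalities
\begin{equation}\label{mom}
|\kappa^{-1}\lambda[k]-\tau[k]|\le N^{-1/3}\qquad(|k|\le N^2)
\end{equation}
fails with probability at most $4\exp(-cN^{1/3})$, for some $c>0$. For large $N$ we can thus choose $\Lambda$ so that all of them hold. Put
\[
\sigma^*=\tau-\lambda,\qquad p_0=S_\lambda\prod_{x\in\Lambda}(z-x)^2,\qquad g^*=g_N\prod_{x\in\Lambda}(z-x)^{-2}.
\]
The derivative of $p_0$ is bounded on $D$, so $p_0\in A^+$, and $G_N=p_0g^*S_{\sigma^*}$. By \eqref{mom} with $k=0$, for large $N$ the pair $(g^*,\sigma^*)$ is flat and the second part of (i) holds.

\emph{Step 3: replacing these atoms by boundary zeros.} The ideal $I=S_\lambda H^\infty\cap A^+$ contains $p_0$, so $h(I)\subseteq\Gamma$. It is the intersection of the kernels of the functionals $f\mapsto\int f\overline{S_\lambda}z^k\,dm$, $k\ge1$, which belong to $c_0$. By the proof of Theorem \ref{circle} and Lemma \ref{crit}, there are closed sets $E_n\subseteq\Gamma$ with $I^+(E_n)\to I$, such that each of these functionals is a norm limit of elements of $I^+(E_n)^\perp$.

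Consequently, if $f_n\in I^+(E_n)$ and $\|f_n\|\le1$, every $w^*$ cluster point of $(f_n)$ lies in the unit ball of $I$, and so is bounded by $|S_\lambda|$ on $D$. Let $d=M/(N\log N)$ and $r=1-d$. By compactness, for $F=E_n$ with $n$ large,
\begin{equation}\label{small}
|f|\le|S_\lambda|+N^{-1/2}\ \text{ on }r\Gamma\qquad(f\in I^+(F),\ \|f\|\le1).
\end{equation}
For $n$ large there is also $p\in I^+(F)$ so close to $p_0$ that the first part of (i) holds.

\emph{Step 4: proof of} (ii). Let $U=\{xe^{it}:x\in T,\ |t|\le d\}$. For large $N$ these arcs are disjoint, and $m(U)=O(1/\log N)$. Let $f\in I^+(F)$ with $\|f\|\le1$, and let $|t|\le d$. The estimates below are uniform in $f$ and $t$.

For $x\in\Lambda$, the atom at $x$ gives
\[
\log\frac1{|S_\lambda(rxe^{it})|}\ge a_x\frac{1-r^2}{d^2+t^2}\ge(1-o(1))\log N .
\]
By \eqref{small}, the function $v(x)=|f(rxe^{it})|^2$ is therefore $O(1/N)$ on $\Lambda$. Moreover $\|v\|\le1$ and $\sum_{|k|>N^2}|\hat v(k)|\le r^{N^2}=O(1/N)$. Now \eqref{mom} gives $\int v\,d\tau=O(N^{-1/3})$. Hence $|f(rxe^{it})|\le N^{-1/8}$ for all $x\in T$ outside a set of $\tau$-measure $O(N^{-1/12})$. Since $\log(1/|f|)\ge0$, it follows that
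\[
\sum_{x\in T}u(xe^{it})\log\frac1{|f(rxe^{it})|}\ge\frac{N\log N}{8M}\Bigl(\int u\,d\tau-o(1)\Bigr).
\]
Integrating over $|t|\le d$ against $dt/2\pi$, we obtain (ii) for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forced}]
Let $u_1=1,u_2,\dots$ be dense among the continuous functions $\Gamma\to[0,1]$. Start with $(g_0,\sigma_0)=(\omega,\delta_1)$. At stage $j\ge1$, apply Lemma \ref{step} to $(g_{j-1},\sigma_{j-1})$, with
\[
\mathcal U=\{u_1,\dots,u_j\},\qquad\eps=4^{-j}/\max(1,\|p_1\cdots p_{j-1}\|).
\]
This yields $(g_j,\sigma_j)$, $F_j$, $U_j$, $p_j$ and $r_j$. Let $E$ be the closure of $\bigcup F_j$.

The functions $p_1\cdots p_jg_jS_{\sigma_j}$ converge in $A^+$. Their limit vanishes on $E$, and its modulus at $0$ is at least $e^{-1}-1/3>0$. So $I^+(E)\ne\{0\}$. The measures $\sigma_j$ converge weakly to a measure $\sigma$ of mass at least $2/3$.

Let $f\in I^+(E)$ with $\|f\|=1$, and write $f=BS_\nu\Omega$, where $B$ is a Blaschke product, $\nu$ is singular and $\Omega$ is outer. As $r\to1$, the functions $\log|B_r|$ and $\log|\Omega_r|$ converge in $L^1(m)$. Since $m(U_j)\to0$, their contributions to the integrals over $U_j$ in Lemma \ref{step}(ii) tend to $0$. The positive measures $\log(1/|(S_\nu)_r|)\,m$ converge weakly to $\nu$. Hence
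\[
\int u_i\,d\nu\ge\frac1{8\pi}\int u_i\,d\sigma\qquad(i\ge1),
\]
that is, $\nu\ge\sigma/(8\pi)$. Thus $\sigma$ is singular, and $S_{\sigma/(8\pi)}$ divides every element of $I^+(E)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACP} E. Abakumov, I. Chalendar and A. Poltoratski, \emph{Zero sets in spaces of analytic functions with $p$-summable Taylor coefficients}, arXiv:2611.02159.
\bibitem{At} A. Atzmon, \emph{Operators which are annihilated by analytic functions and invariant subspaces}, Acta Math. 144 (1980), 27--63.
\bibitem{BG} C. Bennett and J. E. Gilbert, \emph{Homogeneous algebras on the circle. I. Ideals of analytic functions}, Ann. Inst. Fourier 22 (1972), no. 3, 1--19.
\bibitem{Ca} L. Carleson, \emph{Sets of uniqueness for functions regular in the unit circle}, Acta Math. 87 (1952), 325--345.
\bibitem{CFG} B. Chen, X. Fang and F. Guo, \emph{The Brown--Shields conjecture: two approximation theorems and a counterexample}, arXiv:2611.16997.
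\bibitem{Do} Y. Domar, \emph{On the analytic transform of bounded linear functionals on certain Banach algebras}, Studia Math. 53 (1975), 203--224.
\bibitem{Dr} S. W. Drury, \emph{Sur les ensembles de Sidon}, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 162--163.
\bibitem{Es} J. Esterle, \emph{Distributions on Kronecker sets, strong forms of uniqueness, and closed ideals of $A^+$}, J. Reine Angew. Math. 450 (1994), 43--82.
\bibitem{ESZ} J. Esterle, E. Strouse and F. Zouakia, \emph{Closed ideals of the algebra of absolutely convergent Taylor series}, Bull. Amer. Math. Soc. 31 (1994), 39--43.
\bibitem{He} C. S. Herz, \emph{Spectral synthesis for the Cantor set}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 42--43.
\bibitem{Ka} J.-P. Kahane, \emph{Id\'eaux primaires ferm\'es dans certaines alg\`ebres de Banach de fonctions analytiques}, Lecture Notes in Math. 336, Springer, 1973, 5--14.
\bibitem{KK} J.-P. Kahane and Y. Katznelson, \emph{Sur les alg\`ebres de restrictions des s\'eries de Taylor absolument convergentes \`a un ferm\'e du cercle}, J. Analyse Math. 23 (1970), 185--197.
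\bibitem{Kf} R. Kaufman, \emph{$M$-sets and distributions}, Ast\'erisque 5 (1973), 225--230.
\bibitem{KL} A. S. Kechris and A. Louveau, \emph{Descriptive set theory and the structure of sets of uniqueness}, Cambridge Univ. Press, 1987.
\bibitem{LO} N. Lev and A. Olevskii, \emph{Wiener's `closure of translates' problem and Piatetski-Shapiro's uniqueness phenomenon}, Ann. of Math. 174 (2011), 519--541.
\bibitem{LLZ} Z. Lin, Y. Lu and C. Zu, \emph{Weak and strong approximate spectral synthesis in radial weighted Bergman spaces}, arXiv:2611.39403.
\bibitem{Ma} P. Malliavin, \emph{Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens non compacts}, Publ. Math. IH\'ES 2 (1959).
\bibitem{Ni} N. K. Nikol'skii, \emph{Two problems of spectral synthesis}, Zap. Nauchn. Sem. LOMI 81 (1978), 139--141; English transl., J. Soviet Math. 26 (1984), 2185--2186.
\bibitem{Ru} W. Rudin, \emph{The closed ideals in an algebra of analytic functions}, Canad. J. Math. 9 (1957), 426--434.
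\bibitem{Sh} S. M. Shimorin, \emph{Approximate spectral synthesis in the Bergman space}, Duke Math. J. 101 (2000), 1--39.
\end{thebibliography}
\end{document}
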